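\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{As}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tb}{\bar\theta}
\newcommand{\JB}{J^{\rm B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title[Exact Certificates and Bayes Optimality at the Critical Radius]
{Wasserstein Distributionally Robust Optimization in High Dimension:
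Exact Certificates and Bayes Optimality at the Critical Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study data-driven distributionally robust optimization over type-2 Wasserstein balls when the loss is a smooth convex function of a linear score and the number of decision variables is comparable to the sample size $N$. We prove that, under stability conditions that can be checked on the data, the true distribution of the score lies on the ray along which the adversary transports the empirical distribution. Its position on this ray can be computed from the training samples. When the radius matches this position, the worst-case distribution reproduces the out-of-sample distribution of the loss, and the robust optimal value equals the out-of-sample cost up to $N^{-1/2+o(1)}$. This requires no statistical model for the response. For log-concave generalized linear models with a Gaussian prior and correlated Gaussian features, we then show that the reliability of the robust certificate jumps from zero to one at an explicit radius, and that the robust decision at this radius is asymptotically the posterior mean. In these models, the smallest radius that removes the optimizer's curse therefore yields the best decision that any method can find. This proves, for these models, a coincidence that Mohajerin Esfahani and Kuhn observed in simulations and left unexplained.
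\end{abstract}

\maketitle

\section{Introduction}

A stochastic program seeks a decision $x\in\R^n$ with minimal expected cost under a distribution $\PP$. If $\PP$ is replaced with the empirical distribution of $N$ samples, then the optimal value of the resulting sample average approximation (SAA) underestimates the cost that its solution incurs on new data. Smith and Winkler \cite{SW} call this effect the \emph{optimizer's curse} and prescribe a Bayesian remedy. Mohajerin Esfahani and Kuhn \cite{MEK} developed a remedy that needs no prior. They minimize the worst expected cost over a Wasserstein ball of radius $\eps$ around the empirical distribution, and they use the optimal value as a \emph{certificate}, that is, as an upper confidence bound on the out-of-sample cost.

The method is only as good as its radius. The guarantee in \cite{MEK} requires the ball to contain $\PP$. The authors note that this is far too conservative, and they recommend cross validation or bootstrapping instead. Their experiments also reveal a regularity that they were unable to prove \cite[Section~7.2.1]{MEK}. As $\eps$ grows, the probability that the certificate is valid rises steeply to one, and the out-of-sample cost is smallest at about the radius where this happens. If this is a law, then an honest certificate and a good decision are obtained at the same radius.

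Later work has reduced the radius that suffices for a valid certificate to the order $N^{-1/2}$, multiplied by a measure of the complexity of the loss class \cite{SKM,Gao,AIM,LM}. For $n$ free parameters this factor is typically of order $\sqrt n$. These bounds hold uniformly over all decisions, and they do not locate the smallest valid radius. In particular, they do not show that the certificate is accurate when $n$ is comparable to $N$, which is the regime where the optimizer's curse is of order one. The radius of \cite{BKM} is calibrated to cover the true optimizer rather than the cost. The smallest valid radius is singled out as a tuning target in \cite{Guo} and is compared numerically with the best radius in \cite{ZMW}. As for the quality of decisions, robustification cannot improve on the SAA to first order in smooth problems of fixed dimension \cite{Lam}. For linear regression with independent Gaussian features and $n$ proportional to $N$, the estimation error of the robust solution is characterized in \cite{ASD} through a scalar minimax problem, which can be used to tune the radius numerically.

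This paper rests on one observation. Fitting a decision to the data moves the score of each training sample downhill, by an amount proportional to the slope of the loss. The adversary in a type-2 Wasserstein ball moves each score uphill, by an amount proportional to the \emph{same} slope. At the right radius the two displacements cancel, sample by sample. Our contributions are as follows.
\begin{itemize}
\item We prove that the true distribution of the score lies on the ray from the empirical distribution through the worst-case distribution, up to an error $N^{-1/2+o(1)}$, at a position that is computable from the data (Theorem~\ref{thm:ray}). The features may be correlated and non-Gaussian, and the response may depend on them in any way.
\item We deduce a two-sided finite sample guarantee (Corollary~\ref{cor:cert}). It determines from the training data whether the certificate is valid, and it gives a rule for the radius that uses no validation data.
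\item In log-concave generalized linear models with a Gaussian prior and the predictive log-loss, we identify a critical radius $\eps_c$ at which the reliability jumps from zero to one. At $\eps_c$ the robust decision is asymptotically the posterior mean, and the certificate is its cost. Our rule finds $\eps_c$ (Theorem~\ref{thm:bayes}).
\item For least squares and probit regression, the method needs no knowledge of the prior variance, the noise level or the feature covariance. Every other radius is strictly worse than $\eps_c$. In the probit model, so is the SAA with any ridge penalty (Theorem~\ref{thm:special}). The robust solution thus achieves something that ridge regularization cannot.
\end{itemize}

Our results concern type-2 balls, smooth losses of a single linear score, and affine feasible sets. They do not cover the particular experiment in \cite{MEK}, which uses a type-1 ball, the conditional value-at-risk and a simplex constraint. The exactness of the certificate is model-free, but we prove the optimality of the critical radius only for correctly specified models.

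Several ingredients have a history. The form of the worst-case distribution is known \cite{BMZ}. Leave-one-out expansions of the kind in Lemma~\ref{lem:loo} were developed in \cite{EK,RM}, and related observable corrections appear in \cite{Bel}. Lemma~\ref{lem:cavity} is a version of the cavity equations \cite{Mez}; for independent features, the Bayes risk was determined in \cite{BKMMZ}. Closest in spirit to Theorem~\ref{thm:bayes} are \cite{BBEY,AG,AKLZ,TPT}. For independent features, these works use knowledge of the model to design convex losses with optimal estimation error, by inverting a Moreau envelope. What is new here is that the Wasserstein adversary carries out this inversion by itself, that it thereby reconstructs the out-of-sample distribution, and that the inversion is the optimal one precisely at the threshold of reliability.

Section~\ref{sec:prob} introduces the robust program. Section~\ref{sec:ray} compares its worst-case distribution with the true distribution. Section~\ref{sec:bayes} studies the critical radius, and Section~\ref{sec:special} treats the two special losses.

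\paragraph{\bf Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\av[a_i]=N^{-1}\sum_{i\le N}a_i$. For a positive definite $\Sigma$ we set $\ip{a}{b}_\Sigma=a^\top\Sigma b$ and $\|a\|^2_\Sigma=\ip aa_\Sigma$. Primes denote derivatives with respect to the score, and $\pi(f)$ is the integral of $f$ under a measure $\pi$. Positive constants $c$ and $C$ depend only on the quantities fixed in the assumptions. For a random variable $A$ and a number $b$, we write $A\prec b$ or $A=O_\prec(b)$ if $\|A\|_{L^p}\le C_{p,\eta}N^\eta b$ for all $p\ge1$ and $\eta>0$. This relation is preserved under products and under maxima over polynomially many terms, and it absorbs powers of $\log N$. We always assume that $N\geq 3$.

\section{Data-Driven Stochastic Programming with Linear Scores}
\label{sec:prob}

Let $(z,y)\sim\PP$ consist of a feature vector $z\in\R^n$ and a response $y$ in an arbitrary measurable space. The out-of-sample cost of a decision $x\in\X\subseteq\R^n$ is
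\[
J(x)=\EE^\PP\big[\ell(y,\ip xz)\big].
\]
We call $\ip xz$ the \emph{score}. We observe independent samples $(z_i,y_i)$, $i\le N$, and we denote by $Z$ the matrix with rows $z_i^\top$.

\begin{As}[Data and loss]\label{a:main}
There are constants $K$ and $K_p$, $p\ge1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $n\le KN$, the matrix $\Sigma=\EE[zz^\top]$ satisfies $\|\Sigma\|\le K$, and
$\|z^\top Az-\tr(\Sigma A)\|_{L^p}\le K_p\|A\|_F$ for every symmetric $A$.
\item The loss is three times continuously differentiable in the score, with $0\le\ell''\le1$ and $|\ell'''|\le K$. The function $\Lambda(y)=1+|\ell(y,0)|+\ell'(y,0)^2$ satisfies $\|\Lambda\|_{L^p}\le K_p$.
\item The set $\X$ is an affine subspace at distance at most $K$ from the origin.
\end{enumerate}
\end{As}

Condition~(i) holds, for example, if $z$ is a bounded affine image of a vector with independent standardized entries whose moments of each order are uniformly bounded. The bound $\ell''\le1$ is a normalization. The setting includes least squares, logistic and probit regression, as well as portfolio selection with a smooth disutility and a budget constraint. In the last case there is no response.

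The type-2 Wasserstein ball $\mathbb B_\eps$ consists of all distributions $\av[\Q_i\otimes\delta_{y_i}]$ with $\av[\int\|z-z_i\|^2\,\Q_i(\dd z)]\le\eps^2$. Thus the adversary may move the features but not the responses. The robust program is
\begin{equation}\label{dro}
\wh J(\eps)=\inf_{x\in\X}\ \sup_{\Q\in\mathbb B_\eps}\EE^\Q\big[\ell(y,\ip xz)\big].
\end{equation}
If $\wh x(\eps)$ solves \eqref{dro}, then the probability of the event $J(\wh x(\eps))\le\wh J(\eps)$ is the \emph{reliability} of the certificate. For $t>0$ define
\[
g_t(y,v)=\sup_{u\in\R}\Big\{\ell(y,u)-\frac{(u-v)^2}{2t}\Big\},\qquad
\Psi_\eps(x,t)=\frac{\eps^2\|x\|^2}{2t}+\av\big[g_t(y_i,\ip x{z_i})\big],
\]
and set $g_0=\ell$. For $t<1$ the supremum is attained at the unique solution $u=u_t(y,v)$ of $u=v+t\ell'(y,u)$. Implicit differentiation gives
\begin{equation}\label{g}
g_t'=\ell',\qquad g_t''=\frac{\ell''}{1-t\ell''},\qquad g_t'''=\frac{\ell'''}{(1-t\ell'')^3},\qquad \partial_tg_t=\tfrac12(g_t')^2,
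\end{equation}
where the derivatives of $\ell$ are evaluated at $u_t(y,v)$. Given $x$ and $t<1$, we abbreviate
\[
v_i=\ip x{z_i},\qquad u_i=u_t(y_i,v_i),\qquad s_i=\ell'(y_i,u_i),\qquad \gamma_i=g_t''(y_i,v_i),\qquad S=\av[s_i^2],
\]
so that $u_i=v_i+ts_i$. If $x\neq0$, we also define the ray of distributions
\[
\Q_r=\av\big[\delta_{(z_i+rs_ix/\|x\|^2,\;y_i)}\big],\qquad r\ge0.
\]
It starts at the empirical distribution, and under $\Q_r$ the $i$-th score equals $v_i+rs_i$.

\begin{Prop}[Worst-case distribution]\label{prop:dual}
Let $\eps>0$. The function $\Psi_\eps$ is jointly convex, and the supremum in \eqref{dro} equals $\inf_{t>0}\Psi_\eps(x,t)$. Suppose that $(x,t)$ minimizes $\Psi_\eps$ over $\X\times(0,\infty)$, with $x\ne0$ and $t<1$, and set $\kappa=\eps^2/t$. Then $x$ solves \eqref{dro} and is the minimizer over $\X$ of
\begin{equation}\label{ridge}
F(x)=\av\big[g_t(y_i,\ip x{z_i})\big]+\tfrac\kappa2\|x\|^2 .
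\end{equation}
Moreover, $t^2S=\eps^2\|x\|^2$, and $\Q_t$ is a worst-case distribution for $x$.
\end{Prop}

\begin{proof}
By strong duality \cite{BM,GK}, the supremum in \eqref{dro} equals
\[
\inf_{\lambda>0}\ \lambda\eps^2+\av\Big[\sup_z\ \ell(y_i,\ip xz)-\lambda\|z-z_i\|^2\Big].
\]
If $x\ne0$, the least squared displacement that changes a score by $\delta$ is $\delta^2/\|x\|^2$, and we substitute $\lambda=\|x\|^2/(2t)$. If $x=0$, both sides equal $\av[\ell(y_i,0)]$. Convexity holds because $g_t(y,v)=\sup_s\{sv-\ell^*(y,s)+ts^2/2\}$, where $\ell^*$ is the convex conjugate in the score. Minimality in $x$ gives \eqref{ridge}, and stationarity in $t$ gives $t^2S=\eps^2\|x\|^2$. Hence $\Q_t\in\mathbb B_\eps$, and its expected loss is $\av[g_t(y_i,v_i)]+tS/2=\Psi_\eps(x,t)$.
\end{proof}

\section{The Worst-Case Distribution and the True Distribution}
\label{sec:ray}

The adversary travels along the ray $\Q_r$ until time $t$. We now compute the time at which this ray meets the truth. Set
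\[
\T=[0,1-1/\log N]\times[1/\log N,\log N].
\]
For $(t,\kappa)\in\T$, let $x=x(t,\kappa)$ minimize \eqref{ridge} over $\X$, and let $H=\av[\gamma_iz_iz_i^\top]+\kappa I$ be the Hessian at $x$. Let the columns of $B$ be an orthonormal basis of $\X-\X$, and call $M=B(B^\top HB)^{-1}B^\top$ the inverse of $H$ along $\X$. Define
\begin{equation}\label{tau}
\wh\tau=\av\Big[\frac{h_i}{1-\gamma_ih_i}\Big],\qquad h_i=\frac{z_i^\top Mz_i}{N}.
\end{equation}

\begin{Def}[Regular solution]
A minimizer $(\wh x,t)$ of $\Psi_\eps$ is a \emph{regular solution} of \eqref{dro} if $\wh x\ne0$ and $(t,\eps^2/t)\in\T$.
\end{Def}

Regularity says that the adversary's problem is strictly concave and that the decision is stable. Both regularity and $\wh\tau$ can be read off from the solved program. We call a test function $f(y,u)$ \emph{admissible} if it is locally Lipschitz in $u$, with $|f(y,0)|\le K_f\Lambda(y)$ and $|f'(y,u)|\le K_f(\Lambda(y)+|u|)$ for a fixed constant $K_f$. The loss itself is admissible, and so is every Lipschitz function of the loss.

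\begin{Thm}[The truth lies on the adversary's ray]\label{thm:ray}
If Assumption~\ref{a:main} holds and $f$ is admissible, then
\begin{equation}\label{ray}
\sup_{(t,\kappa)\in\T}\Big|\EE^\PP\big[f(y,\ip xz)\big]-\av\big[f(y_i,v_i+\wh\tau s_i)\big]\Big|\prec N^{-1/2},
\end{equation}
where $x=x(t,\kappa)$. In particular, uniformly over all radii and all regular solutions,
\[
\EE^\PP\big[f(y,\ip{\wh x}z)\big]=\EE^{\Q_{\wh\tau}}\big[f(y,\ip{\wh x}z)\big]+O_\prec(N^{-1/2}).
\]
\end{Thm}

If $t=\wh\tau$, then $\Q_{\wh\tau}$ is the worst-case distribution. In this case the robust program predicts the entire out-of-sample distribution of the loss. The proof uses the following lemma. Let $F_i$ be the function \eqref{ridge} with the $i$-th summand deleted, and let $x^i$ be its minimizer over $\X$.

\begin{Lem}[Leave-one-out scores]\label{lem:loo}
For each $(t,\kappa)\in\T$ and $i\le N$ we have
\[
\|x\|\prec1,\qquad s_i\prec 1,\qquad\wh\tau\prec1,\qquad\|x-x^i\|\prec N^{-1/2},\qquad \ip{x^i}{z_i}=v_i+\wh\tau s_i+O_\prec(N^{-1/2}),
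\]
with constants that do not depend on $(t,\kappa)$ or $i$.
\end{Lem}

\begin{proof}
Assumption~\ref{a:main}(i) with $A=aa^\top$ gives $\|\ip az\|_{L^p}\le C_p\|a\|$, and with $A=I$ it gives $\|z\|\prec\sqrt N$. The matrix Rosenthal inequality \cite[Theorem~A.1]{CGT} bounds the $L^p$-norm of $\|Z\|^2$ by $C_p(N\|\Sigma\|+\log (2n)\,\|\max_i\|z_i\|^2\|_{L^p})$. Hence $\|Z\|\prec\sqrt N$. By \eqref{g}, the quantities $g_t''$, $|g_t'''|$, $\kappa$ and $1/\kappa$ are bounded by powers of $\log N$, up to constants, and $|g_t'(y,v)|\le(\Lambda(y)+|v|)\log N$.

A $\kappa$-strongly convex function has its minimizer within $\kappa^{-1}$ times the norm of the projected gradient from any point of $\X$. Applying this at the point of $\X$ nearest to the origin gives $\|x\|,\|x^i\|\prec1$. As $x^i$ is independent of $z_i$, we have $\ip{x^i}{z_i}\prec1$. Applying the same bound to $F$ at $x^i$ gives
\[
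\|x-x^i\|\le\frac{|g_t'(y_i,\ip{x^i}{z_i})|\,\|z_i\|}{\kappa N}\prec N^{-1/2}.
\]
It follows that $v_i\prec1$ and $s_i\prec1$.

Let $H_i$ be the Hessian of $F_i$ at $x^i$, let $M_i$ be its inverse along $\X$, and set $d=-s_iM_iz_i/N$. For $j\ne i$ the vector $M_iz_j$ is independent of $z_i$, and so $\ip d{z_j}\prec N^{-1/2}$. Taylor's formula gives
\[
B^\top\nabla F_i(x^i+d)=B^\top H_id+N^{-1}B^\top Z^\top e,\qquad \max_j|e_j|\prec N^{-1}.
\]
The last term has norm $O_\prec(N^{-1})$. The optimality of $x$ gives $B^\top\nabla F_i(x)=-s_iB^\top z_i/N=B^\top H_id$. Strong convexity of $F_i$ thus implies $\|x-x^i-d\|\prec N^{-1}$. Consequently,
\begin{equation}\label{loo1}
\ip{x^i}{z_i}=v_i+s_i\frac{z_i^\top M_iz_i}N+O_\prec(N^{-1/2}),\qquad
\max_{j\ne i}|\ip{x-x^i}{z_j}|\prec N^{-1/2}.
\end{equation}

Let $\wt M_i$ be the inverse along $\X$ of $H-\gamma_iz_iz_i^\top/N$. By the second estimate in \eqref{loo1}, this matrix differs from $H_i$ by $O_\prec(N^{-1/2})$ in operator norm. Thus $\|\wt M_i-M_i\|\prec N^{-1/2}$. Moreover, $\wt M_i-M$ has rank at most one and norm at most $\log N$. Since $M_i$ is independent of $z_i$ and $\|M_i\|_F\prec\sqrt N$, Assumption~\ref{a:main}(i) shows that the five quantities
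\[
\frac{z_i^\top\wt M_iz_i}N,\qquad\frac{z_i^\top M_iz_i}N,\qquad\frac{\tr(\Sigma M_i)}N,\qquad\frac{\tr(\Sigma\wt M_i)}N,\qquad\frac{\tr(\Sigma M)}N
\]
agree up to $O_\prec(N^{-1/2})$. The last one does not depend on $i$. By the Sherman--Morrison formula, the first one equals $h_i/(1-\gamma_ih_i)$. Hence $0\le\wh\tau\prec1$, and we may replace $z_i^\top M_iz_i/N$ with $\wh\tau$ in \eqref{loo1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
Fix $(t,\kappa)\in\T$. The function $R(x)=\EE^\PP[f(y,\ip xz)]$ satisfies
\[
|R(x)-R(x')|\le C(1+\|x\|+\|x'\|)\|x-x'\|.
\]
Set $\zeta_i=f(y_i,\ip{x^i}{z_i})-R(x^i)$. Then $\zeta_i\prec1$, and $\zeta_i$ has mean zero given all samples except the $i$-th. Now resample the $j$-th sample, where $j\ne i$. The stability bound of Lemma~\ref{lem:loo} applies equally to $F_i$, and it shows that $x^i$ moves by $O_\prec(N^{-1/2})$. This movement is independent of $z_i$. Hence $\zeta_i$ changes by $O_\prec(N^{-1/2})$, and Lemma~\ref{lem:dyadic} in the appendix gives $\av[\zeta_i]\prec N^{-1/2}$. By Lemma~\ref{lem:loo}, we may replace $R(x^i)$ with $R(x)$, and $\ip{x^i}{z_i}$ with $v_i+\wh\tau s_i$, at a cost of $O_\prec(N^{-1/2})$. This proves \eqref{ray} for fixed $(t,\kappa)$.

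By strong convexity and \eqref{g}, the quantities $x$, $s_i$, $\gamma_i$ and $\wh\tau=\av[z_i^\top\wt M_iz_i]/N$ have suprema and Lipschitz constants on $\T$ that are $O_\prec(N^C)$. The same then holds for the expression in \eqref{ray}. It therefore suffices to take the maximum over a grid of polynomial size. The second assertion follows from Proposition~\ref{prop:dual}.
\end{proof}

\begin{Cor}[Two-sided finite sample guarantee]\label{cor:cert}
Suppose that Assumption~\ref{a:main} holds, and let $\eta,D>0$. With probability at least $1-C_{\eta,D}N^{-D}$, every regular solution, at every radius, satisfies
\begin{equation}\label{cert}
(\wh\tau-t)S-N^{-1/2+\eta}\ \le\ J(\wh x)-\wh J(\eps)\ \le\ (\wh\tau-t)S+\tfrac12(\wh\tau-t)^2S+N^{-1/2+\eta}.
\end{equation}
Thus the certificate is valid if $(t-\wh\tau)S\ge2N^{-1/2+\eta}$ and invalid if $(\wh\tau-t)S>N^{-1/2+\eta}$. If $t=\wh\tau$, then it is exact up to $N^{-1/2+\eta}$.
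\end{Cor}

\begin{proof}
Apply Theorem~\ref{thm:ray} with $f=\ell$ and use Markov's inequality. We have $\wh J(\eps)=\av[\ell(y_i,u_i)]$ and $v_i+\wh\tau s_i=u_i+(\wh\tau-t)s_i$. Expanding the loss around $u_i$, where its slope is $s_i$, and using $0\le\ell''\le1$ gives \eqref{cert}. The remaining claims follow because $t-\wh\tau<1$.
\end{proof}

The corollary suggests the following radius, which requires neither validation data nor any tuning constant:
\begin{equation}\label{rule}
\wh\eps=\inf\big\{\eps>0:\text{problem \eqref{dro} has a regular solution with }t\ge\wh\tau\big\}.
\end{equation}
In general we do not claim that this set is non-empty. We will see that it is non-empty, and that $\wh\eps$ is optimal, in the models of the next section.

\section{The Critical Radius}
\label{sec:bayes}

To compare the robust decision with all other data-driven decisions, we need a model in which a best decision exists.

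\begin{As}[Generalized linear model]\label{a:glm}
We have $\X=\R^n$, $N/K\le n\le KN$, and $z\sim\mathcal N(0,\Sigma)$ with $I/K\preceq\Sigma\preceq KI$. A parameter $\theta\sim\mathcal N(0,I/(\kappa_0N))$ is drawn once, where $\kappa_0>0$ is fixed. Given $\theta$ and $z$, the response has the density $p(y|w)=e^{-\ell_0(y,w)}$ with respect to a measure $\dd y$, where $w=\ip\theta z$. The fixed function $\ell_0$ is three times continuously differentiable in $w$, with $0<\ell_0''\le1$ and $|\ell_0'''|\le K$. Each absolute moment of $\ell_0(y,w)$ under $p(\cdot|w)$ is bounded by a polynomial in $|w|$.
\end{As}

Linear, logistic and probit regression satisfy this assumption. In what follows, $\PP$ is the law of $(z,y)$ given $\theta$, whereas $\EE$ and all limits in probability refer to the joint law of $\theta$ and the samples as $N\to\infty$. The symbol $o(1)$ denotes a term that tends to zero in probability. Let $\pi$ be the posterior distribution of $\theta$, let $\tb$ be its mean, and define
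\[
\omega=\EE\|\theta-\tb\|_\Sigma^2,\qquad q=\EE\|\tb\|_\Sigma^2,\qquad
p_\omega(y|u)=\EE\big[p(y|u+\sqrt\omega\,G)\big],
\]
where $G$ is a standard normal variable. We use the predictive log-loss $\ell_\omega=-\log p_\omega$, normalized as
\[
\ell=(1+\omega)\,\ell_\omega .
\]
Section~\ref{sec:special} shows that, up to scaling, this is the ordinary loss in the linear and probit models. Let $\mu$ be the law of $(y,u)$ when $u\sim\mathcal N(0,q)$ and $y\sim p_\omega(\cdot|u)$. Finally, set
\begin{equation}\label{crit}
\JB=\mu(\ell),\qquad t_c=\frac\omega{1+\omega},\qquad
\eps_c^2=\kappa_0\omega=\frac nN\cdot\frac{\EE\|\theta-\tb\|_\Sigma^2}{\EE\|\theta\|^2}.
\end{equation}
These quantities are deterministic and may depend on $N$. A radius or a decision is \emph{data-driven} if it is a function of the samples. This includes deterministic radii and radii chosen by cross validation.

\begin{Thm}[Bayes optimality at the threshold of reliability]\label{thm:bayes}
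Suppose that Assumption~\ref{a:glm} holds, and let $\eps$ be a data-driven radius.
\begin{enumerate}[label=(\roman*)]
\item Every data-driven decision $x$ satisfies $J(x)\ge\JB+c\min\{\|x-\tb\|^2,1\}-o(1)$.
\item If $\eps=\eps_c+o(1)$, then, with probability tending to one, \eqref{dro} has a unique solution, which is regular. Moreover,
\[
\|\wh x(\eps)-\tb\|=o(1),\qquad J(\wh x(\eps))=\JB+o(1),\qquad\wh J(\eps)=\JB+o(1).
\]
\item There is $\eta_0>0$ such that the following holds for each $\eta\in(0,\eta_0)$. If $\eps\le\eps_c-\eta$, then the probability that $J(x)\le\wh J(\eps)$ tends to zero for every data-driven decision $x$. If $\eps_c+\eta\le\eps\le\eps_c+\eta_0$, then the reliability tends to one.
\item The radius \eqref{rule} satisfies $\wh\eps=\eps_c+o(1)$.
\end{enumerate}
\end{Thm}

Some upper limit on $\eps$ in assertion~(iii) is unavoidable. For large radii the solution is $\wh x=0$, and the certificate is then merely the sample mean of $\ell(y,0)$.

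The proof relies on three lemmas and on the following standard facts; see \cite{BGL}. Let $\nu\propto e^{-U}$ with $\nabla^2U\succeq\alpha I$. Then $\Var_\nu f\le\nu(\|\nabla f\|^2)/\alpha$, and each linear function $\ip a\cdot$ is sub-Gaussian about its mean with variance proxy $\|a\|^2/\alpha$. By the logarithmic Sobolev and Talagrand inequalities, the means of $\nu$ and of another distribution $\nu'$ differ by at most $\alpha^{-1}\nu'(\|\nabla\log(\dd\nu'/\dd\nu)\|^2)^{1/2}$. The covariance of $\nu$ is at least $\nu(\nabla^2U)^{-1}$ by the Cram\'er--Rao inequality, and at most $\nu((\nabla^2U)^{-1})$ by the Brascamp--Lieb inequality. These facts apply with $\alpha=\kappa_0N$ to the prior and to the posterior given any subset of the samples.

\begin{Lem}[Predictive loss]\label{lem:loss}
Under $p(\cdot|w)$, the variable $\ell_0'(y,w)$ is centered and sub-Gaussian with variance proxy one. We have $c\le\omega\le C$ and $q\le C$. The loss $\ell$ has $\ell''>0$ and satisfies Assumption~\ref{a:main}(ii), with moment bounds that are polynomial in $\|\theta\|$.
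\end{Lem}

\begin{proof}
Integrating $p(y|w+h)\ge p(y|w)e^{-h\ell_0'(y,w)-h^2/2}$ over $y$ proves the first claim. Next, $\omega+q=\EE\|\theta\|^2_\Sigma\le C$. The posterior covariance is at least $(\kappa_0N+\|Z\|^2)^{-1}I$, and so $\omega\ge c$.

Let $r$ have a density proportional to $\exp(-r^2/(2\omega)-\ell_0(y,u+r))$. Then
\[
\ell_\omega'=-\frac{\EE r}\omega,\qquad\ell_\omega''=\frac1\omega-\frac{\Var r}{\omega^2},\qquad\ell_\omega'''=-\frac{\EE(r-\EE r)^3}{\omega^3}.
\]
The covariance bounds give $\omega/(1+\omega)\le\Var r<\omega$, that is, $0<\ell''\le1$. Sub-Gaussianity bounds $\ell'''$. The mode of $r$ is at most $\omega|\ell_0'(y,u)|$ in absolute value, and the mean is within $\sqrt\omega$ of the mode. Thus $|\ell_\omega'|\le|\ell_0'|+\omega^{-1/2}$. Convexity and Jensen's inequality give $\ell_0-\omega(\ell_0')^2/2\le\ell_\omega\le\ell_0+\omega/2$. The moment bounds follow by expanding $\ell_0(y,0)$ and $\ell_0'(y,0)$ around $w$.
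\end{proof}

In particular, $\int|\partial_wp|\,\dd y\le1$ and $\int|\partial_w^2p|\,\dd y\le2$. Let $\pi^i$ and $\tb^i$ be the posterior and its mean when the $i$-th sample is omitted, and set $\wt u_i=\ip{\tb^i}{z_i}$.

\begin{Lem}[Cavity equations]\label{lem:cavity}
We have $\EE\|\tb-\tb^1\|^4\le C/N^2$ and
\begin{equation}\label{gram}
\|\theta-\tb\|_\Sigma^2=\omega+o(1),\qquad\|\tb\|_\Sigma^2=q+o(1).
\end{equation}
Moreover, in $L^2$,
\begin{equation}\label{tap}
(1+\omega)\,\pi\big(\ell_0'(y_1,\ip\cdot{z_1})\big)-\ell'(y_1,\wt u_1)\to0,\qquad
\ip\tb{z_1}+t_c\,\ell'(y_1,\wt u_1)-\wt u_1\to0 .
\end{equation}
\end{Lem}

\begin{proof}
The comparison of means gives $\|\tb-\tb^1\|^2\le(\kappa_0N)^{-2}\|z_1\|^2\pi(\ell_0'(y_1,\ip\cdot{z_1})^2)$. Posterior means are conditional expectations, so Jensen's inequality and Lemma~\ref{lem:loss} yield the first claim.

\emph{Step 1: Gaussian projections.} The idea of this step goes back to \cite{DF}. Under $\pi^1$, set $r=\ip{\theta-\tb^1}{z_1}$ and $V=\pi^1(\|\theta-\tb^1\|_\Sigma^2)$, and note that $V\le C$. Let $\theta,\theta'$ be independent draws from $\pi^1$. By the Poincar\'e inequality, the variables
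\[
Q=\|\theta-\tb^1\|^2_\Sigma,\qquad Q'=\|\theta'-\tb^1\|^2_\Sigma,\qquad Q''=\|\theta-\theta'\|^2_\Sigma
\]
have variances at most $C/N$. Their means are $V$, $V$ and $2V$. Let $b$ be a function of $\theta$ and of the samples $2,\dots,N$ with $\EE\,\pi^1(b^4)\le C$. Integrating out the Gaussian vector $z_1$ gives, for $\sigma\in\R$,
\begin{align*}
&\EE_{z_1}\big|\pi^1(be^{\mathrm i\sigma r})-\pi^1(b)e^{-\sigma^2V/2}\big|^2\\
&\quad=(\pi^1\otimes\pi^1)\Big(b(\theta)b(\theta')\big[e^{-\sigma^2Q''/2}-e^{-\sigma^2(Q+V)/2}-e^{-\sigma^2(Q'+V)/2}+e^{-\sigma^2V}\big]\Big)
\le\frac{C\sigma^2\pi^1(b^2)}{\sqrt N}.
\end{align*}
Let $\mathcal F$ be the class of functions with $|f(r)|+|f'(r)|\le3(1+|r|)$. Cutting $f$ off smoothly at $|r|=R$ and mollifying at scale $R^{-2}$ changes it by at most $C(1+r^2)/R$. The Fourier transform of the result is bounded by $C_R(1+|\sigma|)^{-3}$. As $\EE\,\pi^1(|b|(1+r^2))\le C$, we may use Fourier inversion and let first $N$ and then $R$ tend to infinity. This shows that
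\begin{equation}\label{proj}
\EE\sup_{f\in\mathcal F}\big|\pi^1(bf(r))-\pi^1(b)\,\EE_Gf(\sqrt V\,G)\big|\to0 .
\end{equation}

\emph{Step 2: Concentration.} Given $z_1$ and the other samples, $y_1$ has the density $A_1(y)=\pi^1(p(y|\wt u_1+r))$. By Bayes' rule, $\pi(b)=\pi^1(b\,p(y_1|\wt u_1+r))/A_1(y_1)$. Choose $b=\sqrt N\ip{\tb^1}{\theta-\tb^1}_\Sigma$, which satisfies $\pi^1(b)=0$ and $\EE\,\pi^1(b^4)\le C$. The conditional expectation of $|\pi(b)|$ over $y_1$ is
\[
\int\big|\pi^1(b\,p(y|\wt u_1+r))\big|\,\dd y=\pi^1(bf(r)),\qquad f(r)=\int\varsigma(y)\,p(y|\wt u_1+r)\,\dd y,
\]
for suitable signs $\varsigma(y)$. Since $f\in\mathcal F$, \eqref{proj} gives $\EE|\pi(b)|\to0$. The fourth moment of $\pi(b)$ is bounded, and hence $\EE\,\pi(b)^2\to0$.

Set $W=\|\tb\|^2_\Sigma$. Then $W-\|\tb^1\|_\Sigma^2=2N^{-1/2}\pi(b)+\|\tb-\tb^1\|_\Sigma^2$. Given $\theta$ the samples are independent, so the Efron--Stein inequality yields
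\[
\EE\Var(W|\theta)\le N\,\EE\big(W-\|\tb^1\|^2_\Sigma\big)^2\to0 .
\]
The gradient of $\EE[W|\theta]$ is the conditional covariance of $W$ with $-\sum_i\ell_0'(y_i,\ip\theta{z_i})z_i$. Its squared norm is therefore at most $N\|\Sigma\|\Var(W|\theta)$. The Poincar\'e inequality for the prior now gives
\[
\Var W\le(1+\|\Sigma\|/\kappa_0)\,\EE\Var(W|\theta)\to0.
\]
Next, $\pi(\|\theta-\tb\|^2_\Sigma)=\pi(\|\theta\|^2_\Sigma)-W$, and $\Var\pi(\|\theta\|_\Sigma^2)\le\Var\|\theta\|^2_\Sigma\le C/N$. Together with the Poincar\'e inequality for $\pi$, this proves \eqref{gram}. The same identity for $\pi^1$ shows that $V-\omega\to0$ in $L^2$. Hence \eqref{proj} remains true with $\omega$ in place of $V$.

\emph{Step 3: Proof of \eqref{tap}.} Let $\chi$ be one of the functions $1$, $\ell_0'(y,\wt u_1+r)$ and $r$. Set $A_\chi(y)=\pi^1(\chi\,p(y|\wt u_1+r))$, and let $B_\chi(y)$ be the same integral with $r\sim\mathcal N(0,\omega)$. Testing against signs as in Step~2 produces functions in $\mathcal F$. Thus \eqref{proj} with $b=1$ gives $\EE\int|A_\chi-B_\chi|\,\dd y\to0$. Splitting according to whether $|B_\chi|\le RB_1$, we find for every $R>0$ that
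\[
\int\min\Big\{1,\Big|\frac{A_\chi}{A_1}-\frac{B_\chi}{B_1}\Big|\Big\}A_1\,\dd y
\le\int|A_\chi-B_\chi|\,\dd y+(R+1)\int|A_1-B_1|\,\dd y+\frac1R\int|B_\chi|\,\dd y .
\]
The last integral is bounded. Hence $\pi(\chi)=(A_\chi/A_1)(y_1)=(B_\chi/B_1)(y_1)+o(1)$. For the two non-constant choices of $\chi$, the ratio $B_\chi/B_1$ equals $\ell_\omega'(y,\wt u_1)$ and $-\omega\ell_\omega'(y,\wt u_1)$, respectively. This proves \eqref{tap} in probability. All terms have bounded fourth moments, and so the convergence holds in $L^2$.
\end{proof}

\begin{Lem}[Limiting scores and costs]\label{lem:risk}
\hfill
\begin{enumerate}[label=(\roman*)]
\item For admissible $f$ we have $\av[f(y_i,\wt u_i)]=\mu(f)+o(1)$.
\item For data-driven $d\in\R^n$ we have $J(\tb+d)\ge\JB+c\min\{\|d\|^2,1\}-o(1)$. On the event $\|d\|\le1$ we also have $J(\tb+d)\le\JB+C\|d\|^2+o(1)$. Both bounds hold uniformly over polynomially many data-driven vectors $d$.
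\end{enumerate}
\end{Lem}

\begin{proof}
The expectation $\EE^\PP[f(y,\ip xz)]$ depends on $(\theta,x)$ only through their Gram matrix with respect to $\ip\cdot\cdot_\Sigma$. It is uniformly continuous in this matrix on bounded sets, because $w\mapsto p(\cdot|w)$ is Lipschitz in $L^1$ and all relevant moments are bounded. Given the samples, $\ip{\theta-\tb}a_\Sigma$ is centered and sub-Gaussian with variance proxy $C\|a\|^2/N$. Hence it is $o(1)$ uniformly over polynomially many bounded data-driven vectors $a$. In particular, \eqref{gram} gives $\EE^\PP[f(y,\ip\tb z)]=\mu(f)+o(1)$.

To prove~(i), let $\tb^{12}$ be the posterior mean without the first two samples. The vector $\tb^1-\tb^{12}$ is independent of $z_1$, and its norm is $O(N^{-1/2})$ in $L^4$. Replacing $\wt u_j$ with $\ip{\tb^{12}}{z_j}$, for $j=1,2$, therefore changes $f(y_j,\wt u_j)$ by a term that vanishes in $L^2$. Given $\theta$ and the samples $3,\dots,N$, the two modified terms are independent. Their conditional mean differs from $\mu(f)$ by a term that vanishes in $L^2$. By exchangeability, $\EE(\av[f(y_i,\wt u_i)]-\mu(f))^2\to0$.

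To prove~(ii), assume first that $\|d\|\le1$. Then $\theta-\tb$ has squared $\Sigma$-norm $\omega+o(1)$ and is asymptotically $\Sigma$-orthogonal to $\tb$ and $d$. Thus $J(\tb+d)$ equals, up to $o(1)$, the expectation of $\ell(y,u+u')$, where $(u,u')=(\ip\tb z,\ip dz)$ and $y\sim p_\omega(\cdot|u)$. Given $(u,u')$, the slope $\ell'(y,u)$ is centered. Hence the conditional mean of $\ell(y,u+u')-\ell(y,u)$ is
\[
(u')^2\int_0^1(1-\rho)\int\ell''(y,u+\rho u')\,p_\omega(y|u)\,\dd y\,\dd\rho .
\]
This is at most $(u')^2/2$. Since $\ell''>0$, continuity and compactness show that it is at least $c_R(u')^2$ whenever $|u|,|u'|\le R$. For a large constant $R$, this event carries at least half of the second moment of $u'$. Both bounds follow. If $\|d\|>1$, we apply the lower bound to $d/\|d\|$ and use the convexity of $J$ together with $J(\tb)=\JB+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
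Assertion~(i) is contained in Lemma~\ref{lem:risk}(ii). For the rest we show that $(\tb,t_c)$ is almost a critical point of $\Psi_{\eps_c}$ and that this function is strongly convex nearby. We use throughout that $\|Z\|\le C\sqrt N$ and $\|\tb\|\le C$ with probability tending to one.

\emph{Step 1: Approximate stationarity.} Evaluate $v_i$, $u_i$, $s_i$ and $S$ at $(\tb,t_c)$. The map $u_{t_c}(y,\cdot)$ is Lipschitz, so the second relation in \eqref{tap} gives
\begin{equation}\label{cancel}
\av\big[(u_i-\wt u_i)^2\big]=o(1).
\end{equation}
Thus $\av[f(y_i,u_i)]=\mu(f)+o(1)$ for admissible $f$. The gradient of the log-posterior has posterior mean zero, that is,
\[
\kappa_0\tb+\av\big[\pi(\ell_0'(y_i,\ip\cdot{z_i}))\,z_i\big]=0.
\]
Multiply this by $1+\omega$ and note that $(1+\omega)\kappa_0=\eps_c^2/t_c$. By \eqref{tap} and \eqref{cancel},
\[
\big\|\nabla_x\Psi_{\eps_c}(\tb,t_c)\big\|=\big\|(\eps_c^2/t_c)\,\tb+\av[s_iz_i]\big\|=o(1).
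\]
Taking the inner product with $\tb$, and using $v_i=u_i-t_cs_i$ and $\mu(u\ell')=0$, we obtain
\begin{equation}\label{stat}
(\eps_c^2/t_c)\|\tb\|^2=t_cS-\av[s_iu_i]+o(1)=t_cS+o(1).
\end{equation}
By \eqref{g}, this says that $\partial_t\Psi_{\eps_c}(\tb,t_c)=o(1)$. It also gives
\[
\Psi_{\eps_c}(\tb,t_c)=\av[\ell(y_i,u_i)]-\frac{t_cS}2+\frac{\eps_c^2\|\tb\|^2}{2t_c}=\JB+o(1).
\]
The information identity and compactness yield $\mu((\ell')^2)=(1+\omega)\mu(\ell'')\ge c$. By \eqref{stat}, $\|\tb\|\ge c$ with probability tending to one. Hence $q\ge c$ for large $N$.

\emph{Step 2: Local strong convexity.} By \eqref{g}, the second derivative of $\Psi_\eps$ at $(x,t)$ in the direction $(d,\rho)$ is
\begin{equation}\label{hess}
\frac{\eps^2}t\|e\|^2+\av\Big[\gamma_i\Big(\ip e{z_i}+\frac\rho tu_i\Big)^2\Big],\qquad e=d-\frac\rho tx .
\end{equation}
The function $f(y,u)=\ell''(y,u)\min\{u^2,1\}$ is bounded and Lipschitz in $u$, and $\mu(f)\ge c$. The root mean square change of the $u_i$ is at most $C$ times the change of $(x,t)$ near $(\tb,t_c)$. Therefore, with probability tending to one, $\av[\gamma_iu_i^2]\ge\av[f(y_i,u_i)]\ge c$ on a ball of fixed radius around $(\tb,t_c)$. On this ball, the second term of \eqref{hess} is non-negative and at least $c\rho^2-C\|e\|^2$. It follows that \eqref{hess} is at least $c(\|d\|^2+\rho^2)$ for all $\eps\ge\eps_c/2$.

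By Step~1, the gradient of $\Psi_\eps$ at $(\tb,t_c)$ has norm at most $C|\eps-\eps_c|+o(1)$. Recall that $\Psi_\eps$ is convex on its whole domain. Hence there is $\eta_0>0$ such that, with probability tending to one, $\Psi_\eps$ has a unique minimizer $(\wh x,t)$ for all $|\eps-\eps_c|\le\eta_0$, every minimizing sequence converges to it, and
\begin{equation}\label{path}
\|\wh x-\tb\|+|t-t_c|\le C|\eps-\eps_c|+o(1).
\end{equation}
For small $\eta_0$ and large $N$ this solution is regular. Moreover, $\wh J(\eps)=\JB+o(1)$ if $\eps=\eps_c+o(1)$. Together with Lemma~\ref{lem:risk}(ii), this proves assertion~(ii).

\emph{Step 3: The threshold.} If $\eps\le\eps_c-\eta$, then
\begin{equation}\label{below}
\wh J(\eps)\le\wh J(\eps_c-\eta)\le\Psi_{\eps_c-\eta}(\tb,t_c)\le\JB-c\eta+o(1),
\end{equation}
whereas $J(x)\ge\JB-o(1)$ for every data-driven $x$. If $\eps_c\le\eps\le\eps_c+\eta_0$, then
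\[
\wh J(\eps)=\Psi_{\eps_c}(\wh x,t)+\frac{(\eps^2-\eps_c^2)\|\wh x\|^2}{2t}\ge\JB+c(\eps-\eps_c)-o(1).
\]
On the other hand, \eqref{path} and Lemma~\ref{lem:risk}(ii) give $J(\wh x)\le\JB+C(\eps-\eps_c)^2+o(1)$. After decreasing $\eta_0$, we obtain
\begin{equation}\label{above}
\wh J(\eps)-J(\wh x)\ge c(\eps-\eps_c)-o(1).
\end{equation}
This proves assertion~(iii).

\emph{Step 4: The data-driven radius.} Corollary~\ref{cor:cert} applies conditionally on $\theta$, with uniform constants on the event $\|\theta\|\le C$. At $\eps=\eps_c+\eta$, the lower bound in \eqref{cert} and \eqref{above} force $t>\wh\tau$. Hence $\wh\eps\le\eps_c+\eta$ with probability tending to one. Conversely, every regular solution with $t\ge\wh\tau$ satisfies $J(\wh x)\le\wh J(\eps)+o(1)$ by \eqref{cert}. All regular solutions belong to the family $\{x(t,\kappa):(t,\kappa)\in\T\}$, which has a data-driven $N^{-1}$-net of polynomial size with probability tending to one. Lemma~\ref{lem:risk}(ii) thus gives $J(\wh x)\ge\JB-o(1)$ uniformly over them. In view of \eqref{below}, none of them has both $t\ge\wh\tau$ and $\eps\le\eps_c-\eta$. As $\eta$ was arbitrary, assertion~(iv) follows.
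\end{proof}

\begin{Rem}[The adversary undoes the conditioning]
Relation \eqref{cancel} explains the theorem. Conditioning on the $i$-th sample moves its posterior mean score from $\wt u_i$ to $v_i$. At the critical radius the adversary moves it back. The robust program therefore evaluates each training sample as if it had not been used for training.
\end{Rem}

\section{Special Loss Functions}
\label{sec:special}

In the two basic models of regression and classification, the predictive loss is the ordinary one. Note first that if $\ell(y,u)=\beta^2\wt\ell(y,u/\beta)$, then $\Psi_\eps(\beta x,t)=\beta^2\wt\Psi_\eps(x,t)$ for the corresponding objectives. Such a rescaling changes neither $\eps$, $t$ and $\wh\tau$ nor the regularity of a solution.

In the \emph{linear model}, $y=\ip\theta z+G$ and $\ell(y,u)=(y-u)^2/2$ up to an additive constant. Any other noise level reduces to this case by scaling. In the \emph{probit model}, $y=\operatorname{sign}(\ip\theta z+G)$ and $p_\omega(y|u)=\Phi(yu/\sqrt{1+\omega})$, where $\Phi$ is the standard normal distribution function. Here we rescale with $\beta=\sqrt{1+\omega}$, so that $\ell(y,u)=-\log\Phi(yu)$, and we rescale $\tb$, $\mu$ and $\JB$ accordingly. In both models, then, solving \eqref{dro} with the usual loss and the radius \eqref{rule} attains the Bayes cost without knowledge of $\kappa_0$, $\Sigma$ or the noise level. We now show that the choice of radius matters.

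\begin{Thm}[Strict improvement]\label{thm:special}
Suppose that Assumption~\ref{a:glm} holds with the linear or the probit model.
\begin{enumerate}[label=(\roman*)]
\item For each $\eta>0$ there is $c_\eta>0$ with the following property. If $\eps\geq0$ is data-driven and $|\eps-\eps_c|\ge\eta$, then any data-driven solution $x$ of \eqref{dro} satisfies $J(x)\ge\JB+c_\eta$ with probability tending to one. This includes the SAA, for which $\eps=0$.
\item In the probit model there is $c>0$ with the following property. If $\kappa\ge0$ is data-driven and $x$ is a data-driven minimizer of $\av[\ell(y_i,\ip x{z_i})]+\kappa\|x\|^2/2$, then $J(x)\ge\JB+c$ with probability tending to one.
\end{enumerate}
\end{Thm}

The proof uses a sign property. For $(y,u)\sim\mu$, define
\[
v=u-t_c\ell'(y,u),\qquad \Gamma(t)=\mu\big(u_t(y,v)\,\ell'(y,u_t(y,v))\big),\qquad 0\le t<1.
\]

\begin{Lem}\label{lem:sign}
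If $q,\omega>0$, then $\Gamma(t)$ has the sign of $t-t_c$ in both models.
\end{Lem}

\begin{proof}In the linear model, $u_t-y=\rho(u-y)$ with $\rho=(1-t_c)/(1-t)$. As $u-y$ is centered and independent of $u$, we get $\Gamma(t)=\rho(\rho-1)\,\mu((u-y)^2)$.

In the probit model, multiply all scores by $y$, and regard $\ell=-\log\Phi$ as a function of this margin. Set $\psi=-\ell'=\Phi'/\Phi$. The function $\ell''=-\psi'$ is decreasing and takes values in $(0,1)$ \cite{Sam}. The margin $u$ has a density proportional to $\Phi(u)$ times a centered Gaussian density. Fix $u>0$, and let $a(t)>b(t)$ be the values of $u_t$ that belong to the margins $u$ and $-u$. It suffices to show that
\begin{equation}\label{pair}
\Phi(u)\psi(a)\,a+\Phi(-u)\psi(b)\,b
\end{equation}
has the sign of $t_c-t$. Differentiating $u_t+t\psi(u_t)=v$ shows that $u_t$ is strictly decreasing in $t$ and that
\[
\frac{\dd}{\dd t}\log\psi(u_t)=\frac{\ell''(u_t)}{1-t\ell''(u_t)}.
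\]
Hence $\psi(a)/\psi(b)$ is non-increasing in $t$. At $t=t_c$ we have $a=u$, $b=-u$ and $\Phi(u)\psi(a)=\Phi(-u)\psi(b)$. For $t<t_c$ we therefore have $a>u$, $b>-u$ and $\Phi(u)\psi(a)\ge\Phi(-u)\psi(b)$, which makes \eqref{pair} positive. For $t>t_c$ all three inequalities are reversed, and \eqref{pair} is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
By Theorem~\ref{thm:bayes}(i), it suffices to show that, with probability tending to one, none of the solutions in question lies within some fixed distance of $\tb$. Suppose that this fails. Then we can choose a sequence of sample sizes and one realization for each, such that some solution satisfies $\|x-\tb\|\to0$. By a diagonal argument, we may also assume that countably many of the limits in probability established above hold along these realizations, and that $\omega$ and $q$ converge. Their limits are positive. By Lemmas~\ref{lem:cavity} and~\ref{lem:risk}, the empirical law of $(y_i,\ip x{z_i})$ then converges to the law of $(y,v)$, weakly and with second moments.

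As for~(i), suppose first that $\eps>0$. Up to an additive constant, $g_t(y,v)$ is at least $(v-y)^2/(2(1-t))$ in the linear model and at least $\min\{yv,0\}^2/(2(1-t))$ in the probit model. The empirical means of both numerators have positive limits. Since $\wh J(\eps)\le\av[\ell(y_i,0)]\le C$, the infimum of $\Psi_\eps(x,\cdot)$ is attained at some $t\le1-c$. The first-order conditions for $(x,t)$ imply
\[
t^2S=\eps^2\|x\|^2,\qquad\av[s_iu_i]=0 .
\]
If $\eps=0$, the same relations hold with $t=0$. Pass to a subsequence along which $t$ converges. The second relation shows that $\Gamma$ vanishes at the limit, and so $t-t_c\to0$ by Lemma~\ref{lem:sign}. The first relation and \eqref{stat} then give $\eps-\eps_c\to0$, which is a contradiction.

As for~(ii), we work with margins as in Lemma~\ref{lem:sign}, so that $v=u+t_c\psi(u)$. Optimality gives
\[
\kappa\|x\|^2=\av[v_i\psi(v_i)]\to-\Gamma(0)>0.
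\]
Hence $\kappa$ has a positive finite limit, and $(0,\kappa)\in\T$ for large $N$. The numbers $\wh\tau\le\av[\|z_i\|^2]/(\kappa N)$ are bounded, so we may assume that $\wh\tau\to\tau$. As $\|x-\tb\|\to0$, the true law of the margin of $x$ converges to the law of $u$. Applying \eqref{ray} with $t=0$ shows that $v-\tau\psi(v)$ has the same law as $u$. Now $v-\tau\psi(v)$ is a continuous increasing function of $u$, and $u$ has a positive density on $\R$. This function must therefore be the identity, that is,
\[
\tau\,\psi\big(u+t_c\psi(u)\big)=t_c\,\psi(u)\qquad\text{for all }u\in\R .
\]
However, the ratio $\psi(u+t_c\psi(u))/\psi(u)$ tends to $1$ as $u\to\infty$, because $u\psi(u)\to0$. It tends to $1-t_c$ as $u\to-\infty$, because $\psi(u)/|u|\to1$. Since $t_c>0$, this is a contradiction.
\end{proof}

\appendix
\section{}

The following lemma is the moment inequality of Bousquet, Klochkov and Zhivotovskiy \cite{BKZ}, with $L^p$ bounds in place of almost sure bounds. The argument is theirs.

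\begin{Lem}\label{lem:dyadic}
Let $p\ge2$, and let $\zeta_1,\dots,\zeta_N$ be functions of independent variables $\xi_1,\dots,\xi_N$. Suppose that $\EE[\zeta_i|\xi_j,\,j\ne i]=0$ and $\|\zeta_i\|_{L^p}\le A$, and that resampling any $\xi_j$ with $j\ne i$ changes $\zeta_i$ by at most $\delta$ in $L^p$. Then
\[
\Big\|\sum_{i\le N}\zeta_i\Big\|_{L^p}\le C_p\big(\sqrt N\,A+N\delta\log N\big).
\]
\end{Lem}

\begin{proof}
We use Burkholder's inequality, by which a sum of $k$ martingale differences with $L^p$-norms at most $a$ has $L^p$-norm at most $C_p\sqrt k\,a$. For $l=0,\dots,L=\lceil\log_2N\rceil$, partition the indices into consecutive dyadic blocks of size at most $2^l$. Let $\zeta_i^l$ be the conditional expectation of $\zeta_i$ given $\xi_i$ and the variables outside the level-$l$ block that contains $i$. Then $\zeta_i^0=\zeta_i$. The variables $\zeta_i^L=\EE[\zeta_i|\xi_i]$ are independent and centered, so their sum has norm at most $C_p\sqrt N A$.

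The difference $\zeta_i^l-\zeta_i^{l+1}$ is a sum of at most $2^l$ martingale differences of norm at most $\delta$. Its norm is thus at most $C_p2^{l/2}\delta$. Given the variables outside a level-$l$ block, these differences are independent and centered as $i$ ranges over the block. Their sum over the block therefore has norm at most $C_p2^l\delta$. There are at most $2N/2^l$ blocks at level $l$. Summing over the blocks and over $l<L$ completes the proof.
\end{proof}

\end{document}
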